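\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of Sobolev stability of plane waves]{A short proof of Sobolev stability of plane waves for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K45, 37K55, 35Q55}
\keywords{Plane waves, long time stability, formal integrals, small divisors}

\begin{abstract}
We give a self-contained proof of the long time stability of plane waves in high Sobolev norms for the periodic nonlinear Schr\"odinger equation. A formal first integral replaces the normal form transformation, and the small divisors are bounded by multiplying them by their algebraic conjugates.
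\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{nls}
i\partial_t u=\Delta u+\lambda|u|^{2p}u,\qquad x\in\mathbb{T}^d=(\R/2\pi\Z)^d,
\end{equation}
with $p\ge1$ an integer and $\lambda\in\R$. The torus has total measure one, and for $u=\sum u_ke^{ik\cdot x}$ we write $\|u\|_s^2=\sum\langle k\rangle^{2s}|u_k|^2$. A datum supported on a single mode $m$ generates a plane wave. The question is how long the other modes remain small if they are small initially.

In one dimension, orbital stability in $H^1$ follows from conservation laws; see Gallay and Haragus \cite{GH}. In higher dimension there are small solutions whose high Sobolev norms become large \cite{CKSTT}. Nevertheless, Faou, Gauckler and Lubich \cite{FGL} proved the following theorem for $p=1$, and Wilson \cite{W} extended it to all $p$.

\begin{theorem}\label{main}
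Fix $K>1$ and $L_0>0$ with $1-2p\lambda L_0^p>0$. There are $s_0>0$, $C\ge1$ and a set $\mathcal P\subset(0,L_0]$ of full measure with the following property. Given $s\ge s_0$ and $L\in\mathcal P$, there is $\varepsilon_0>0$ such that, for every $m\in\Z^d$, a solution of \eqref{nls} with
\[
\|u(0)\|_{L^2}^2=L,\qquad \|e^{-im\cdot x}u(0)-u_m(0)\|_s=\varepsilon\le\varepsilon_0
\]
exists for $|t|\le\varepsilon^{-K}$ and satisfies there
\[
\|e^{-im\cdot x}u(t)-u_m(t)\|_s\le C\varepsilon .
\]
\end{theorem}

Both papers first eliminate the mode $m$, which leaves a Hamiltonian system with frequencies $\omega_n=\sqrt{n^2+an}$, where $n=|k|^2$ and $a=-2p\lambda L^p$. They then rely on two substantial results. The first is an abstract long time theorem. In \cite{W} this is the Birkhoff normal form theorem of Bambusi and Gr\'ebert \cite{BG}. In \cite{FGL} it is Gr\'ebert's simpler version \cite{G} or, alternatively, a theorem on modulated Fourier expansions. The second is a nonresonance estimate, \cite[Lemma 2.2]{FGL}, which is derived from a Vandermonde determinant and the chain of lemmas in \cite[Section 5.1]{BG}. The later extensions to other tori \cite{BFM} and to other manifolds and nonlinearities \cite{BFLM} also rest on abstract normal form theorems.

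We keep the first reduction and replace both results by short direct arguments.

\begin{enumerate}
\item We normalize the Hamiltonian only as a formal series, and apply the inverse series to $\|\cdot\|_s^2$. A truncation of the result is almost conserved by the reduced equation itself. There are no auxiliary flows to construct, no transformed remainders or tame vector fields to estimate, and no frequency cutoff. All that is needed is a bound on coefficients and Young's inequality (Lemmas \ref{bracket} and \ref{young}).
\item The product of the conjugates of a small divisor is a nonzero polynomial in $a$ with integer coefficients. So all the divisors are controlled by one arithmetic condition on $a$, which does not mention the frequencies. No determinant or quantitative transversality is needed. This also produces explicit stable masses (Remark \ref{explicit}).
\end{enumerate}

Several of the ideas have earlier sources. The reduction in Section \ref{sec.red} is that of \cite{FGL}. Measuring losses by the third largest index is due to Bambusi \cite{B} and Delort and Szeftel \cite{DS}, and our classes of polynomials are a simplified form of those in \cite{DS,G}. The passage from the largest to the third largest index in Proposition \ref{nonres} follows \cite{BG,FGL}. Formal integrals are classical in finite dimension; see Glimm \cite{Gl}. For partial differential equations, Delort \cite{D} uses truncated Lie series in a quasilinear problem. Closest to our method is the paper of Faou and Gr\'ebert \cite{FG}, which builds almost invariant Sobolev norms without changing variables and solves the homological equations by reversibility. That parity argument excludes the resonant monomials that equal their own conjugates. Our frequencies are multiple, so there are other resonant monomials, and the formal conjugation takes care of them. Finally, multiplying conjugates is Liouville's device, and Lemma \ref{metric} is a crude form of a theorem of Mahler \cite{M1}.

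About \eqref{nls} we assume only the standard local theory. For $s>d/2$ the space $H^s$ is an algebra, the equation is locally well posed in $H^s$, the $L^2$ norm is conserved, and a solution continues as long as its $H^s$ norm stays bounded.

\section{Functional Setting}

Let $H^s_*$ be the space of $z\in H^s$ with $z_0=0$. Put $z_k^+=z_k$ and $z_k^-=\bar z_k$. By a \emph{monomial} of degree $r\ge2$ we always mean a product with zero momentum,
\begin{equation}\label{mono}
M=z_{k_1}^{\sigma_1}\cdots z_{k_r}^{\sigma_r},\qquad k_j\in\Z^d\setminus\{0\},\qquad \sigma_1k_1+\dots+\sigma_rk_r=0 .
\end{equation}
Let $\mu_1(M)\ge\mu_2(M)\ge\cdots$ be the numbers $|k_j|$ in decreasing order, with $\mu_3(M)=1$ if $r=2$. A \emph{form} of degree $r$ is a formal sum $F=\sum_MF_MM$ over the monomials of degree $r$, with complex coefficients.

\begin{definition}
For $s,\nu\ge0$, the class $\cS_r(s,\nu)$ consists of the forms of degree $r$ with
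\[
|F_M|\lesssim\mu_1(M)^{2s}\mu_3(M)^{\nu}.
\]
\end{definition}

Implied constants may depend on $d,p,\lambda,L_0,L,s$ and on the degrees and forms involved. They never depend on Fourier indices, on time, or on the solution.

The Poisson bracket is
\[
\{F,G\}=i\sum_{k\ne0}\Big(\frac{\partial F}{\partial z_k}\frac{\partial G}{\partial\bar z_k}-\frac{\partial F}{\partial\bar z_k}\frac{\partial G}{\partial z_k}\Big).
\]

\begin{lemma}\label{bracket}
If $F$ and $G$ are forms of degrees $r$ and $q$, then $\{F,G\}$ is a form of degree $r+q-2$, and each of its coefficients is a finite sum. If $F\in\cS_r(s,\nu)$ and $G\in\cS_q(0,\nu')$, then $\{F,G\}\in\cS_{r+q-2}(s,\nu+\nu')$, even when the terms of these sums are replaced by their moduli.
\end{lemma}

\begin{proof}
A contribution to the coefficient of $M$ comes from monomials $M'=Az_k^{\sigma}$ and $M''=Bz_k^{-\sigma}$ with $M=AB$. Its modulus is at most $rq|F_{M'}G_{M''}|$. The product $AB$ has zero momentum. Since $A$ and $\sigma$ determine $k$ by \eqref{mono}, there are at most $2^{r+q}$ contributions to a given $M$.

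Let $z_l^{\pm}$ be a factor of $B$ with $|l|$ maximal. Then $|k|\le q|l|$, because $M''$ has zero momentum. Since $Az_l^{\pm}$ divides $M$, it follows that $\mu_j(M')\le q\,\mu_j(M)$ for $j=1,3$. By symmetry $\mu_3(M'')\le r\,\mu_3(M)$, and the bound follows.
\end{proof}

Each coefficient of a double bracket involves only finitely many coefficients of the three entries. The Jacobi identity for forms therefore follows from the one for ordinary polynomials. Thus the formal series $\sum_{r\ge2}F_r$, with $F_r$ a form of degree $r$, make up a Lie algebra.

In the next lemma $dM(z)w$ is the real derivative of $M$ at $z$ in the direction $w$.

\begin{lemma}\label{young}
Let $F\in\cS_r(s,\nu)$ with $s>\nu+d/2$. For $z,w\in H^s_*$,
\[
\sum_M|F_M\,M(z)|\lesssim\|z\|_s^r,\qquad \sum_M|F_M\,dM(z)w|\lesssim\|z\|_s^{r-1}\|w\|_s .
\]
\end{lemma}

\begin{proof}
Order the factors of $M$ so that $|k_1|\ge\dots\ge|k_r|$. By \eqref{mono} we have $|k_1|\le r|k_2|$, so
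\[
|F_M|\lesssim|k_1|^s|k_2|^s|k_3|^\nu\cdots|k_r|^\nu .
\]
For each choice of signs, Young's convolution inequality gives
\[
\sum_{\sigma_1k_1+\dots+\sigma_rk_r=0}|y^1_{k_1}\cdots y^r_{k_r}|\le\|y^1\|_{\ell^2}\|y^2\|_{\ell^2}\prod_{j\ge3}\|y^j\|_{\ell^1}.
\]
Take $y^1_k=y^2_k=|k|^sz_k$, and $y^j_k=|k|^\nu z_k$ for $j\ge3$. Since $\sum|k|^\nu|z_k|\lesssim\|z\|_s$ by Cauchy--Schwarz, this proves the first bound. For the second, replace $z$ by $w$ in one factor at a time.
\end{proof}

We write $F(z)$ and $dF(z)w$ for the two sums taken without absolute values.

\section{Reduction and Diagonalization}\label{sec.red}

If $u$ solves \eqref{nls}, then so does $e^{-im\cdot x+i|m|^2t}u(x-2mt,t)$, whose $k$th Fourier coefficient has modulus $|u_{k+m}(t)|$. We may therefore assume that $m=0$. We also assume that $\lambda\neq0$, since otherwise every $|u_k|$ is constant. For $L\in(0,L_0]$ put
\[
a=-2p\lambda L^p>-1,\qquad \omega_n=\sqrt{n^2+an}\quad(n\ge1),\qquad H_2=\sum_{k\ne0}\omega_{|k|^2}|z_k|^2,
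\]
and let $\beta\ge1$ be the larger of the two numbers $(1-2p\lambda L_0^p)^{\pm1/4}$.

\begin{proposition}\label{reduction}
Let $s>d/2$. There are real-valued forms $H_q\in\cS_q(0,0)$, $q\ge3$, independent of $s$, and a real analytic map $X$ from a neighborhood of $0$ in $H^s_*$ to $H^s_*$, with Taylor series
\[
X=\sum_{q\ge3}X_q,\qquad (X_q)_k=i\,\partial H_q/\partial\bar z_k,
\]
such that the following holds. Let $u$ be an $H^s$ solution of \eqref{nls} with $\|u\|_{L^2}^2=L$, on a time interval where $\|u-u_0\|_s$ is small enough. Then there is a continuous curve $z(t)\in H^s_*$ with
\begin{gather}
\beta^{-1}\|u-u_0\|_s\le\|z\|_s\le\beta\|u-u_0\|_s,\label{equiv}\\
\dot z_k=i\omega_{|k|^2}z_k+X(z)_k.\label{red}
\end{gather}
\end{proposition}

\begin{proof}
Equation \eqref{nls} reads $\dot u=i\partial_{\bar u}\mathcal H$, where
\[
\mathcal H(u)=\int|\nabla u|^2+V(|u|^2),\qquad V(y)=-\frac{\lambda y^{p+1}}{p+1}.
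\]
Since $u_0\ne0$, we can write
\[
u=e^{i\theta(t)}(\rho+v),\qquad v\in H^s_*,\qquad \rho=\rho(v)=\big(L-\|v\|_{L^2}^2\big)^{1/2}.
\]
With $W=-\Delta v+V'(|\rho+v|^2)(\rho+v)$, the equation becomes $\dot\rho+\dot v+i\dot\theta(\rho+v)=iW$. Its zero mode gives $\dot\theta=\re W_0/\rho$. Since $\partial\rho/\partial\bar v_k=-v_k/(2\rho)$, the other modes give
\begin{equation}\label{veq}
\dot v_k=i\Big(W_k-\frac{\re W_0}{\rho}\,v_k\Big)=i\frac{\partial H}{\partial\bar v_k},\qquad H:=\mathcal H(\rho(v)+v)-V(L).
\end{equation}
Apart from the term $-i\Delta v$, this vector field is real analytic near $0$ in $H^s_*$, because $H^s$ is an algebra.

Write $v=f+ig$ with $f,g$ real-valued. The function $|\rho+v|^2-L=2\rho f+|v|^2-\|v\|_{L^2}^2$ has mean zero, and $2LV''(L)=a$. Expanding $V$ at $L$ therefore gives
\[
H=\int\big(|\nabla f|^2+af^2+|\nabla g|^2\big)+O(\|v\|_s^3).
\]
Let $\Lambda$ be the Fourier multiplier with symbol $b_k=(1+a/|k|^2)^{1/4}\in[\beta^{-1},\beta]$, and put
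\[
z=\Lambda f+i\Lambda^{-1}g .
\]
Then \eqref{equiv} holds, and the quadratic part of $H$ becomes $H_2$. Equation \eqref{veq} says that $\dot f=-\frac12\nabla_gH$ and $\dot g=\frac12\nabla_fH$. The substitution preserves this form because $\Lambda$ is real and symmetric. Hence $\dot z_k=i\partial H/\partial\bar z_k$. This is \eqref{red}, with $H_q$ the Taylor term of $H$ of degree $q$.

It remains to check that $H_q\in\cS_q(0,0)$ for $q\ge3$. Expanding the powers of $\rho$ shows that $H_q$ is a finite linear combination of expressions $(\int|v|^2)^{j_1}\int v^{j_2}\bar v^{j_3}$. In the variables $v_k$ these have zero momentum and bounded coefficients. Both properties survive the substitution $v_k=\frac12(b_k^{-1}+b_k)z_k+\frac12(b_k^{-1}-b_k)\bar z_{-k}$.
\end{proof}

From now on $H$ denotes the formal series $H_2+H_3+\cdots$.

\section{Formal Normal Form}

\subsection{Paired Monomials}

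For a monomial \eqref{mono} and any function $\phi$ on the positive integers,
\begin{equation}\label{diag}
\Big\{M,\sum_{k\neq0}\phi(|k|^2)|z_k|^2\Big\}=i\Big(\sum_{j=1}^r\sigma_j\phi(|k_j|^2)\Big)M .
\end{equation}
In particular $\{M,H_2\}=i\Omega(M)M$, where $\Omega(M)=\sum_j\sigma_j\omega_{|k_j|^2}$. We call $M$ \emph{paired} if, for every $n$, the signs $\sigma_j$ with $|k_j|^2=n$ add up to zero. For a paired monomial, \eqref{diag} vanishes for every $\phi$. For the other monomials we need a lower bound on $|\Omega(M)|$.

\subsection{Nonresonance Estimate}

Let $h(P)$ be the largest modulus of a coefficient of the polynomial $P$.

\begin{definition}\label{dioph}
The set $\mathcal A$ consists of the real numbers $a$ such that for every $D\ge1$ there is $c>0$ with
\[
|P(a)|\ge c\,h(P)^{-D(D+2)}
\]
for all nonzero integer polynomials $P$ of degree at most $D$.
\end{definition}

\begin{lemma}\label{metric}
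Almost every real number belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
Fix $D$. The leading coefficient of $P$ has modulus at least $1$. So if $|P(a)|<h(P)^{-D(D+2)}$, then $a$ lies within $h(P)^{-D-2}$ of a complex root of $P$. Such $a$ form a set of measure at most $2D\,h(P)^{-D-2}$. There are $O(h^D)$ polynomials with $h(P)=h$, so these measures have a finite sum. By the Borel--Cantelli lemma, almost every $a$ lies in only finitely many of the sets. If $a$ is also transcendental, the finitely many exceptions are absorbed in $c$.
\end{proof}

For the rest of this section and the next we assume that $a=-2p\lambda L^p\in\mathcal A$.

\begin{lemma}\label{conj}
Let $r\ge1$, $D=2^r$ and $\kappa=D(D+1)^2$. There is $\gamma\in(0,1]$ such that
\[
\Big|\ell+\ell'a+\sum_{n=1}^Nc_n\omega_n\Big|\ge\gamma N^{-\kappa}
\]
for all $N\ge1$ and all integers $\ell,\ell',c_1,\dots,c_N$, not all zero, with $|\ell'|+\sum|c_n|\le r$.
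\end{lemma}

\begin{proof}
We may assume that $|\ell|\lesssim N$, since otherwise the left side is at least $1$. Let $S=\{n:c_n\ne0\}$, and form the product over all $2^{|S|}\le D$ choices of signs
\[
P(\xi)=\prod_{\pm}\Big(\ell+\ell'\xi+\sum_{n\in S}\pm\, c_n\sqrt{n^2+n\xi}\Big).
\]
The product is even in each square root. It is therefore an integer polynomial in $\xi$, of degree at most $D$, with $h(P)\lesssim N^D$.

Moreover $P\ne0$. This is clear if $S$ is empty. Otherwise let $n_*=\min S$. Each factor is real analytic on $(-n_*,\infty)$, and its derivative is unbounded as $\xi\downarrow-n_*$, because exactly one of its terms is singular there. So no factor vanishes identically on this interval, and by analyticity neither does the product.

Hence $|P(a)|\gtrsim N^{-D^2(D+2)}$. One factor of $P(a)$ is the number we want to estimate, and each of the others is $O(N)$. Since $\kappa=D^2(D+2)+D$, the lemma follows.
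\end{proof}

\begin{proposition}\label{nonres}
If $M$ has degree $r\ge3$ and is not paired, then $|\Omega(M)|\gtrsim\mu_3(M)^{-2\kappa^2}$.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega(M)=\sum\sigma_j\omega_{n_j}$ with $n_1\ge\dots\ge n_r$, so that $n_3=\mu_3(M)^2$. We may suppose that $|\Omega|\le\frac12\gamma n_3^{-\kappa}$. Since $\omega_n=n+a/2+O(1/n)$, the number
\[
\Omega^*=(\sigma_1n_1+\sigma_2n_2)+\frac{\sigma_1+\sigma_2}{2}\,a+\sum_{j\ge3}\sigma_j\omega_{n_j}
\]
satisfies $|\Omega-\Omega^*|\lesssim1/n_2$. It has the form in Lemma \ref{conj} with $N=n_3$. Its integer coefficients are not all zero, for otherwise $M$ would be paired. Thus $|\Omega^*|\ge\gamma n_3^{-\kappa}$, which forces $n_2\lesssim n_3^\kappa$. Then also
\[
n_1\lesssim\omega_{n_1}\le|\Omega|+\sum_{j\ge2}\omega_{n_j}\lesssim n_2\lesssim n_3^{\kappa}.
\]
Lemma \ref{conj}, applied to $\Omega$ with $N=n_1$, now gives $|\Omega|\ge\gamma n_1^{-\kappa}\gtrsim n_3^{-\kappa^2}$.
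\end{proof}

\subsection{Formal Integral}

\begin{proposition}\label{integral}
There are absolute constants $0=\nu_2\le\nu_3\le\cdots$ with the following property. For every $s\ge0$ there is a formal series $E=\sum_{r\ge2}E_r$ with
\[
E_2=\|z\|_s^2,\qquad E_r\in\cS_r(s,\nu_r),\qquad \{E,H\}=0 .
\]
\end{proposition}

\begin{proof}
For a formal series $\chi=\sum_{r\ge3}\chi_r$, the map $\ad_\chi=\{\chi,\cdot\}$ is a derivation of our Lie algebra that raises degrees. So $e^{\ad_\chi}$ is a finite sum in each degree, preserves brackets, and has inverse $e^{-\ad_\chi}$.

We choose $\chi_3,\chi_4,\dots$ in turn so that $Z=e^{\ad_\chi}H$ contains only paired monomials. We show at the same time that $\chi_r$ and $\{\chi_r,H_2\}$ belong to $\cS_r(0,\nu)$ for some $\nu$ that depends only on $r$.

The quadratic part of $Z$ is $H_2$. Its part of degree $r\ge3$ is $\{\chi_r,H_2\}+G$, where $G$ is a finite linear combination of terms
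\[
\ad_{\chi_{q_1}}\cdots\ad_{\chi_{q_j}}H_q,\qquad j\ge0,\quad q_1,\dots,q_j<r .
\]
By induction and Lemma \ref{bracket}, $G\in\cS_r(0,\nu)$ with $\nu$ depending only on $r$. (When $q=2$ we have $j\ge1$, and the induction hypothesis covers the innermost bracket.) Put
\[
\chi_r=\sum_{M\text{ not paired}}\frac{iG_M}{\Omega(M)}\,M .
\]
Then $\chi_r\in\cS_r(0,\nu+2\kappa^2)$ by Proposition \ref{nonres}. Also $\{\chi_r,H_2\}$ is minus the unpaired part of $G$. So it lies in $\cS_r(0,\nu)$, and $\{\chi_r,H_2\}+G$ contains only paired monomials. This completes the induction.

Let $E_2=\sum\langle k\rangle^{2s}|z_k|^2\in\cS_2(s,0)$ and $E=e^{-\ad_\chi}E_2$. By \eqref{diag} we have $\{E_2,Z\}=0$, and therefore
\[
\{E,H\}=e^{-\ad_\chi}\{E_2,Z\}=0 .
\]
Finally, $E_r$ is a finite linear combination of terms $\ad_{\chi_{q_1}}\cdots\ad_{\chi_{q_j}}E_2$ of degree $r$. By Lemma \ref{bracket} it lies in $\cS_r(s,\nu_r)$, with $\nu_r$ depending only on $r$. Enlarging the $\nu_r$ makes them nondecreasing.
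\end{proof}

\section{Dynamics}

We make no claim that $E$ converges. Only finitely many of its terms will be evaluated.

\begin{proposition}\label{drift}
Let $R\ge3$ be an integer and $s>\nu_R+d/2$. Let $z$ be a continuous $H^s_*$-valued solution of \eqref{red} on an interval containing $0$, with $\|z(t)\|_s\le\delta$ throughout. If $\delta$ is small enough, then
\[
\big|\,\|z(t)\|_s^2-\|z(0)\|_s^2\,\big|\lesssim\delta^3+|t|\,\delta^{R+1}.
\]
\end{proposition}

\begin{proof}
Let $2\le r\le R$. The part of degree $r$ of the identity $\{E,H\}=0$ is
\begin{equation}\label{rec}
\{E_r,H_2\}=-\sum_{q=3}^{r}\{E_{r+2-q},H_q\}.
\end{equation}
By Lemma \ref{bracket} it follows that $\{E_r,H_2\}\in\cS_r(s,\nu_R)$. So Lemma \ref{young} applies to both $E_r$ and $\{E_r,H_2\}$.

By \eqref{red}, each monomial satisfies $\frac{d}{dt}M(z)=i\Omega(M)M(z)+dM(z)X(z)$. We integrate in time, multiply by the coefficient of $M$ in $E_r$, and sum over $M$. Lemma \ref{young} justifies exchanging the sum and the integral. We obtain, in integrated form,
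\[
\frac{d}{dt}E_r(z)=\{E_r,H_2\}(z)+dE_r(z)X(z).
\]
Since $H_q$ is real-valued, the bracket $\{E_{r+2-q},H_q\}$ in \eqref{rec} takes the value $dE_{r+2-q}(z)X_q(z)$ at $z$. The series involved converge absolutely by Lemmas \ref{bracket} and \ref{young}. Summing over $r$ and collecting the terms that contain the same $dE_r$, we find
\[
\frac{d}{dt}\sum_{r=2}^RE_r(z)=\sum_{r=2}^RdE_r(z)\Big(X(z)-\sum_{q=3}^{R+2-r}X_q(z)\Big).
\]
Recall that $X_q$ has degree $q-1$. By Taylor's formula, the vector in parentheses has $H^s$ norm $O(\delta^{R+2-r})$. By Lemma \ref{young} the right side is therefore $O(\delta^{R+1})$. The same lemma gives $\sum_{r=2}^RE_r(z)=\|z\|_s^2+O(\delta^3)$, and the proposition follows.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
As in Section \ref{sec.red}, we assume that $m=0$ and $\lambda\ne0$. Put
\[
R=\lceil K\rceil+2,\qquad s_0=\nu_R+d,\qquad C=2\beta^2,\qquad \mathcal P=\{L\in(0,L_0]:-2p\lambda L^p\in\mathcal A\}.
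\]
None of these depends on $s$ or $L$. The set $\mathcal P$ has full measure by Lemma \ref{metric}, because $L\mapsto-2p\lambda L^p$ is a diffeomorphism of $(0,\infty)$ onto its image.

Fix $s\ge s_0$ and $L\in\mathcal P$. If $\varepsilon=0$, then $u$ is a plane wave, so let $\varepsilon>0$. Let $I$ be the largest subinterval of $[-\varepsilon^{-K},\varepsilon^{-K}]$ containing $0$ on which $u$ exists and $\|u(t)-u_0(t)\|_s\le C\varepsilon$. If $\varepsilon_0$ is small enough, Propositions \ref{reduction} and \ref{drift} apply on $I$, with $\delta=\beta C\varepsilon$. Since $R+1-K\ge3$, they give
\[
\|z(t)\|_s^2\le\beta^2\varepsilon^2+O(\varepsilon^3)\le2\beta^2\varepsilon^2\qquad(t\in I),
\]
after decreasing $\varepsilon_0$ once more. By \eqref{equiv}, $\|u(t)-u_0(t)\|_s\le\sqrt2\,\beta^2\varepsilon<C\varepsilon$ on $I$. As $|u_0|\le\sqrt L$, the norm $\|u(t)\|_s$ is bounded on $I$. By the local theory and continuity, $I$ is both closed and open in $[-\varepsilon^{-K},\varepsilon^{-K}]$, so it is the whole interval.
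\end{proof}

Orbital stability follows at once. Since $(\sqrt L-|u_m|)^2\le L-|u_m|^2\le C^2\varepsilon^2$, we have
\[
\inf_{\varphi\in\R}\big\|e^{-im\cdot x}u(t)-\sqrt L\,e^{i\varphi}\big\|_s\le\sqrt2\,C\varepsilon\qquad\text{for }|t|\le\varepsilon^{-K}.
\]

\begin{remark}\label{explicit}
The exponent $D(D+2)$ in Definition \ref{dioph} may be replaced by any finite function of $D$. This changes only the exponents $\kappa$ and $\nu_r$, and with them $s_0$. Mahler \cite{M2} showed that $\xi=e$ and $\xi=\pi$ have the following property: for each $D$ there are $c,\tau>0$ such that $|P(\xi)|\ge c\,h(P)^{-\tau}$ for all nonzero integer polynomials of degree at most $D$. The property passes from $\xi$ to $2p\xi^p$. So for $\lambda=-1$ the stability estimate of Theorem \ref{main} holds at the masses $L=e$ and $L=\pi$, for all $d$, $p$ and $K$, once $s$ is large enough.
\end{remark}

\begin{thebibliography}{99}

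\bibitem{B} D. Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003), 253--285.

\bibitem{BFLM} D. Bambusi, R. Feola, B. Langella and F. Monzani, \emph{Almost global existence for some Hamiltonian PDEs on manifolds with globally integrable geodesic flow}, arXiv:2402.00521.

\bibitem{BFM} D. Bambusi, R. Feola and R. Montalto, \emph{Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori}, arXiv:2208.00413.

\bibitem{BG} D. Bambusi and B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{D} J.-M. Delort, \emph{Quasi-linear perturbations of Hamiltonian Klein--Gordon equations on spheres}, Mem. Amer. Math. Soc. 234 (2015), no. 1103.

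\bibitem{DS} J.-M. Delort and J. Szeftel, \emph{Long-time existence for small data nonlinear Klein--Gordon equations on tori and spheres}, Int. Math. Res. Not. 2004, no. 37, 1897--1966.

\bibitem{FGL} E. Faou, L. Gauckler and C. Lubich, \emph{Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger equation on a torus}, Comm. Partial Differential Equations 38 (2013), 1123--1140; arXiv:1109.2407.

\bibitem{FG} E. Faou and B. Gr\'ebert, \emph{Quasi invariant modified Sobolev norms for semi linear reversible PDEs}, Nonlinearity 23 (2010), 429--443; arXiv:0908.3112.

\bibitem{GH} T. Gallay and M. Haragus, \emph{Orbital stability of periodic waves for the nonlinear Schr\"odinger equation}, J. Dynam. Differential Equations 19 (2007), 825--865.

\bibitem{Gl} J. Glimm, \emph{Formal stability of Hamiltonian systems}, Comm. Pure Appl. Math. 17 (1964), 509--526.

\bibitem{G} B. Gr\'ebert, \emph{Birkhoff normal form and Hamiltonian PDEs}, S\'eminaires et Congr\`es 15 (2007), 1--46; arXiv:math/0604132.

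\bibitem{M1} K. Mahler, \emph{\"Uber das Ma\ss\ der Menge aller $S$-Zahlen}, Math. Ann. 106 (1932), 131--139.

\bibitem{M2} K. Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus I, II}, J. Reine Angew. Math. 166 (1932), 118--150.

\bibitem{W} B. Wilson, \emph{Sobolev stability of plane wave solutions to the nonlinear Schr\"odinger equation}, arXiv:1407.7006.

\end{thebibliography}

\end{document}
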